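# A one-page proof of the Jain–Monrad criterion for Gaussian rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Friz, Gess, Gulisashvili and Riedel (Ann. Probab., 2016) bounds the mixed $(1,\rho)$-variation of a covariance by its increment variances and its mixed derivative off the diagonal. We give a short, self-contained proof of the full theorem. One inequality in a single variable, applied first to columns and then to their totals, gives an estimate valid on every rectangle. It contains both the local and the global bound of the original theorem, with explicit constants, and it is an equality on diagonal squares for fractional Brownian motion with $H<1/2$.

## 1. The theorem

Throughout, $R:[0,T]^2\to\mathbb R$ is continuous and symmetric. It need not be a covariance. The letters $I,J,K,L$ denote closed subintervals of $[0,T]$ of positive length; on degenerate rectangles all the estimates below are trivial. Two intervals *overlap* if their interiors meet. We write $x^\pm=\max(\pm x,0)$.

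For $I=[s,t]$ and $J=[u,v]$, put
$$
R(I,J)=R(t,v)-R(t,u)-R(s,v)+R(s,u),\qquad \sigma^2(I)=R(I,I).
$$
The increment $R(I,J)$ is symmetric, and additive under subdivision of either interval. For $\rho\ge1$, the mixed variation is
$$
V_{1,\rho}(R;I\times J)=\sup_{\mathcal P,\mathcal Q}\Big(\sum_{L\in\mathcal Q}\Big(\sum_{K\in\mathcal P}|R(K,L)|\Big)^{\rho}\Big)^{1/\rho},
$$
where $\mathcal P$ and $\mathcal Q$ range over finite partitions of $I$ and $J$ into intervals. Write $V_1=V_{1,1}$.

**Standing assumption.** Let $D$ be the diagonal. On $(0,T)^2\setminus D$, the distribution $\partial_s\partial_tR$ is a signed Radon measure $\mu=\mu_+-\mu_-$. We extend $\mu_\pm$ by zero to $[0,T]^2$.

**Theorem 1** ([1, Theorem 2.2]).

**Part A.** *Suppose that*

- (A.i) *$\mu_-$ has finite mass and a continuous distribution function;*
- (A.ii) *there is $h>0$ such that $\sigma^2(K)\ge0$ whenever $|K|\le h$.*

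*Then, for all $I,J$,*
$$
V_1(R;I\times J)\le R(I,J)+2\mu_-(I\times J).\tag{1}
$$

**Part B.** *Suppose that*

- (B.i) *$\mu_+$ has finite mass and a continuous distribution function;*
- (B.ii) *there is $h>0$ such that $R(K,L)\ge0$ whenever $K\subseteq L$ and $|L|\le h$;*
- (B.iii) *$|\sigma^2(K)|\le\omega(K)^{1/\rho}$ for all $K$, where $\rho\ge1$ and $\omega\ge0$ is superadditive: $\omega([s,r])+\omega([r,t])\le\omega([s,t])$.*

*Then, for $|I|\le h$,*
$$
V_{1,\rho}(R;I^2)\le C(\rho)\big(\omega(I)^{1/\rho}+\mu_+(I^2)\big).\tag{2}
$$
*If $R$ also satisfies the Cauchy–Schwarz inequality $|R(I,J)|\le|\sigma^2(I)|^{1/2}|\sigma^2(J)|^{1/2}$ for all $I,J$, then, for all $I,J$,*
$$
V_{1,\rho}(R;I\times J)\le C(\rho,h,T)\big(\omega(I)^{1/(2\rho)}\omega(J)^{1/(2\rho)}+\mu_+(I\times J)\big).\tag{3}
$$

Condition (B.iii) comes from Jain and Monrad [2]. For Gaussian covariances with $\rho<2$, Theorem 1 is the input from which [1] obtains rough path lifts and complementary Young regularity.

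## 2. Earlier proofs and what is new

### Earlier proofs

The only earlier proof of the full theorem that I know is the original one [1, §§2.4–2.5]. It writes $R$ as a difference of two functions built from $\mu_\pm$. For Part B it introduces a stronger variation and three restricted versions of it, for the regions above, on and below the diagonal. These are estimated separately and joined by a first concatenation lemma, which gives (2). A separate estimate on off-diagonal rectangles and a second concatenation lemma then give (3).

Shorter arguments are known in special cases. Friz and Victoir [3] bound the $\rho$-variation for fractional Brownian motion by the same three-region method. Friz and Hairer [4, §10.3] treat stationary increments with concave variance. Gassiat and Klose [6] construct Gaussian rough paths without two-dimensional variation, which bypasses Theorem 1 but does not prove it.

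The simplest argument I know for a special case is Norvaiša's [5, Theorem 12]. He considers covariances with $\mu_+=0$ for which (B.ii) holds at all scales. On a square $I^2$, after refining the partition, he uses
$$
\sum_K|R(K,L)|=2\sigma^2(L)-R(I,L)\le2\sigma^2(L).
$$
His statement concerns $\rho$-variation, but his proof gives (2) in this case with constant $2$. His Proposition 11 contains Part A for covariances with $\mu_-=0$.

### What is new

The estimates on squares in [1] and [5] discard a term such as $-R(I,L)$ because of its sign. Hypothesis (B.ii) gives that sign only when $L\subseteq I$ and $|I|\le h$, so general rectangles need a second argument.

We keep this term. It is additive in $L$, and **the inequality that bounds each column also bounds this term once the variables are exchanged**. All rectangles are then handled at once.

To state the result, take $\mu=\mu_+-\mu_-$ to be the Jordan decomposition. This loses nothing, since any other decomposition has larger parts. Set
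$$
m_\pm(I,J)=\mu_\pm(I^\circ\times J^\circ)\le\mu_\pm(I\times J).
$$
These functions are symmetric because $R$ is. They are superadditive under subdivision because the open cells of a grid are disjoint. Let $\omega$ vanish on points and on the empty set.

**Theorem 2.** *Assume* (B.ii), (B.iii) *and that $\mu_+$ has finite mass. Fix an integer $n\ge1$ and put*
$$
\Phi(I,J)=n^{1-1/\rho}\,\omega(I\cap J)^{1/\rho}+m_+(I,J).
$$
*Whenever $|I\cap J|\le nh$,*
$$
V_{1,\rho}(R;I\times J)\le3\Phi(I,J)-R(I,J).\tag{4}
$$

Both (2) and (3) follow by substitution. The proof needs no decomposition of the function $R$, no auxiliary variations and neither concatenation lemma. Refining partitions and using $|x|=2x^+-x$ are classical devices, which also underlie [1] and [5], and our proof of Part A is a shortened form of the one in [1]. The new points are inequality (4) and its proof by two uses of (7) below.

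## 3. Proof of Theorems 1 and 2

### Non-overlapping intervals

If $K$ and $L$ do not overlap, then
$$
-m_-(K,L)\le R(K,L)\le m_+(K,L).\tag{5}
$$
To see this, let $K=[a,b]$. Choose $\varphi_\varepsilon\in C_c^\infty(K^\circ)$ that increases from $0$ to $1$ on $[a,a+\varepsilon]$, equals $1$ up to $b-\varepsilon$, and then decreases to $0$. Thus $\varphi_\varepsilon'$ is a difference of two probability densities concentrating at $a$ and $b$. Choose $\psi_\varepsilon$ likewise for $L$. Since $K^\circ\times L^\circ$ misses $D$ and $R$ is continuous,
$$
\int\varphi_\varepsilon(x)\psi_\varepsilon(y)\,d\mu(x,y)=\iint R(x,y)\varphi_\varepsilon'(x)\psi_\varepsilon'(y)\,dx\,dy\longrightarrow R(K,L)
$$
as $\varepsilon\to0$. The left side lies in $[-m_-(K,L),m_+(K,L)]$, which proves (5).

Now let $\mathcal P,\mathcal Q$ be partitions of arbitrary intervals $I,J$, and let $\mathcal P',\mathcal Q'$ be refinements of them. Since $(x+y)^\pm\le x^\pm+y^\pm$, refining can only increase $\sum R(K,L)^\pm$. Applying (5) to the non-overlapping pairs gives, for either sign,
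$$
\sum_{K\in\mathcal P,\,L\in\mathcal Q}R(K,L)^\pm\le m_\pm(I,J)+\sum_{\substack{K\in\mathcal P',\,L\in\mathcal Q'\\ K,\,L\text{ overlap}}}R(K,L)^\pm.\tag{6}
$$

### Part A

Given $\mathcal P,\mathcal Q$, take a partition of $[0,T]$ of mesh at most $h$ that contains all their endpoints. Let $\mathcal P',\mathcal Q'$ be its restrictions to $I,J$. Overlapping pairs then have $K=L$, and $R(K,K)^-=0$ by (A.ii). By $|x|=x+2x^-$ and (6),
$$
\sum_{K\in\mathcal P,\,L\in\mathcal Q}|R(K,L)|\le R(I,J)+2m_-(I,J).
$$
This proves (1). ∎

### Theorem 2

We first show that, whenever $|I\cap J|\le nh$ and $\mathcal P$ is a partition of $I$,
$$
\sum_{K\in\mathcal P}R(K,J)^+\le\Phi(I,J).\tag{7}
$$
Use (6) with $\mathcal Q=\{J\}$. If $I$ and $J$ do not overlap, this already gives (7). Otherwise cut $I\cap J$ into $n$ equal intervals $L_1,\dots,L_n$, and form $\mathcal P',\mathcal Q'$ by adding their endpoints to both partitions. The overlapping pairs are exactly the $(K,L_k)$ with $K\subseteq L_k$. Their increments are nonnegative by (B.ii), so the last sum in (6) equals
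$$
\sum_{k=1}^n\sigma^2(L_k)\le\sum_{k=1}^n\omega(L_k)^{1/\rho}\le n^{1-1/\rho}\omega(I\cap J)^{1/\rho}.
$$
The last step is Hölder's inequality and superadditivity. This proves (7).

Now let $\mathcal P,\mathcal Q$ be any partitions of $I,J$. For each $L\in\mathcal Q$, inequality (7) for the pair $(I,L)$ gives
$$
\sum_{K\in\mathcal P}|R(K,L)|=2\sum_{K\in\mathcal P}R(K,L)^+-R(I,L)\le2\Phi(I,L)+R(I,L)^-.\tag{8}
$$
Take $\ell^\rho$ norms over $L\in\mathcal Q$. By the triangle inequality, $\|\cdot\|_{\ell^\rho}\le\|\cdot\|_{\ell^1}$ and superadditivity,
$$
\|\Phi(I,\cdot)\|_{\ell^\rho}\le n^{1-1/\rho}\Big(\sum_L\omega(I\cap L)\Big)^{1/\rho}+\sum_Lm_+(I,L)\le\Phi(I,J).
$$
For the other term, use (7) again, this time for the pair $(J,I)$. Since $R$ and $\Phi$ are symmetric,
$$
\|R(I,\cdot)^-\|_{\ell^\rho}\le\sum_LR(I,L)^-=\sum_LR(L,I)^+-R(I,J)\le\Phi(I,J)-R(I,J).
$$
Inserting these two bounds in (8) proves (4). ∎

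### Part B

For (2), take $J=I$ and $n=1$ in (4). Since $R(I,I)\ge0$ by (B.ii), we obtain (2) with $C=3$.

For (3), take $n=\lceil T/h\rceil$. A nonnegative superadditive function is monotone under inclusion, so $\omega(I\cap J)\le\sqrt{\omega(I)\omega(J)}$. Cauchy–Schwarz and (B.iii) give
$$
-R(I,J)\le\omega(I)^{1/(2\rho)}\omega(J)^{1/(2\rho)}.
$$
Hence (4) gives (3) with $C=1+3\lceil T/h\rceil^{1-1/\rho}$. This completes the proof of Theorem 1. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1.

**Fewer hypotheses.** Continuity of the distribution functions in (A.i) and (B.i) was never used. Cauchy–Schwarz is not needed on diagonal squares of any size, because (4) and (B.iii) give
$$
V_{1,\rho}(R;I^2)\le\big(1+3\lceil|I|/h\rceil^{1-1/\rho}\big)\,\omega(I)^{1/\rho}+3\mu_+(I^2).
$$

**The local constant.** If $J=I$ and $|I|\le h$, the term $R(I,L)^-$ in (8) vanishes by (B.ii). So (2) holds with $C=2$, which extends Norvaiša's constant to the general setting.

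**Sharpness.** For every $\rho>1$, neither this constant $2$ nor the factor $3$ in (4) can be lowered. Take $T=h=n=1$, $I=[0,1]$, and the covariance of fractional Brownian motion,
$$
R(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big),\qquad 2H=1/\rho.
$$
Off the diagonal, $\partial_s\partial_tR=H(2H-1)|t-s|^{2H-2}<0$, so $\mu_+=0$. Condition (B.iii) holds with $\omega(K)=|K|$. Condition (B.ii) holds because, for $s\le u<v\le t$,
$$
2R([s,t],[u,v])=(v-s)^{2H}-(u-s)^{2H}+(t-u)^{2H}-(t-v)^{2H}\ge0.
$$
Thus (4) reads $V_{1,\rho}(R;I^2)\le3-1=2$.

For the reverse inequality, let $\mathcal P=\mathcal Q$ consist of $N$ equal intervals. By (5), $R(K,L)\le0$ for $K\ne L$, so
$$
\sum_K|R(K,L)|=2N^{-1/\rho}-R(I,L),\qquad 0\le R(I,L)\le N^{-1/\rho}.
$$
Since $\sum_LR(I,L)=1$, we have $\sum_LR(I,L)^\rho\le N^{-(\rho-1)/\rho}\to0$. The $\ell^\rho$ norm of the sums $\sum_K|R(K,L)|$ therefore tends to $2$. Hence $V_{1,\rho}(R;I^2)=2$, and (4) is an equality. By scaling and stationarity of increments, it is an equality on every diagonal square.

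## References

[1] P. K. Friz, B. Gess, A. Gulisashvili and S. Riedel, The Jain–Monrad criterion for rough paths and applications to random Fourier series and non-Markovian Hörmander theory, *Ann. Probab.* **44** (2016), 684–738. arXiv:1307.3460.

[2] N. C. Jain and D. Monrad, Gaussian measures in $B_p$, *Ann. Probab.* **11** (1983), 46–57.

[3] P. Friz and N. Victoir, A note on higher dimensional $p$-variation, *Electron. J. Probab.* **16** (2011), 1880–1899. arXiv:1102.4587.

[4] P. K. Friz and M. Hairer, *A Course on Rough Paths*, 2nd ed., Springer, 2020.

[5] R. Norvaiša, Weighted power variation of integrals with respect to a Gaussian process, *Bernoulli* **21** (2015), 1260–1288. arXiv:1105.1503.

[6] P. Gassiat and T. Klose, Gaussian rough paths lifts via complementary Young regularity, arXiv:2311.04312.
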